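\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\lie}{\mathfrak}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}

\title[Twisted equivariant $G$-bundles via framings]{Moduli spaces of twisted equivariant \texorpdfstring{$G$}{G}-bundles via framings along a free orbit}
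\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite group $\Gamma$ acting faithfully on a compact Riemann surface $X$, and a connected reductive complex Lie group $G$. Barajas proved that polystable $(\theta,c)$-twisted $\Gamma$-equivariant $G$-bundles over $X$ have a projective coarse moduli space, in which the stable ones form an open subvariety. We give a short proof, starting from Ramanathan's moduli space of ordinary $G$-bundles. Once a semistable bundle is framed along a free $\Gamma$-orbit, carrying a compatible twisted equivariant structure simply means being a fixed point of $\Gamma$. The moduli space is the quotient of this fixed locus by $G$. It is normal, and finite over Ramanathan's space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a finite group acting faithfully on a compact Riemann surface $X$, and $G$ is a connected reductive complex Lie group with centre $Z$. A homomorphism $\theta:\Gamma\to\Aut(G)$ and a 2-cocycle $c\in Z^2_\theta(\Gamma,Z)$ determine an extension $\hat G$ of $\Gamma$ by $G$. A \textbf{$(\theta,c)$-twisted $\Gamma$-equivariant $G$-bundle} is a $G$-bundle over $X$ on which the action of $G$ has been extended to an action of $\hat G$ covering that of $\Gamma$ on $X$.

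Garc\'ia-Prada, Gothen and Mundet i Riera introduced stability conditions for these objects, depending on a central parameter $\zeta$. We give a new proof of the following result of Barajas \cite[Theorem 7.7]{barajas}.

\vspace{5pt}
{\bf Main Theorem} (Theorem \ref{th-main}). {\it The isomorphism classes of $\zeta$-polystable $(\theta,c)$-twisted $\Gamma$-equivariant $G$-bundles over $X$ are the points of a coarse moduli space $\Mm(X,G,\Gamma,\theta,c)$, which is a complex projective variety. The $\zeta$-stable classes form an open subvariety.}
\vspace{5pt}

The idea is as follows. Choose a point $x\in X$ with free orbit $D$, and let $R$ be the fine moduli space of semistable $G$-bundles framed along $D$. The group $H\cong G^{|\Gamma|}$ changes the framing, and $R\sslash H$ is Ramanathan's projective moduli space $M$. The data $(\theta,c)$ define actions of $\Gamma$ on $R$ and $H$. We show that $H^\Gamma=G$, and that $R^\Gamma$ is the fine moduli space of semistable twisted equivariant bundles framed at $x$. Thus the space we want is
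\[
\Mm(X,G,\Gamma,\theta,c)=R^\Gamma\sslash H^\Gamma .
\]
It is finite over $R\sslash H=M$ by an easy case of a theorem of Luna \cite{luna}, which we prove, and so it is projective.

We quote three results on bundles: the existence of $M$, the canonical reduction of Atiyah--Bott, and the description of $\C^*$-equivariant degenerations by the Rees construction. None of them involves $\Gamma$. From invariant theory we use the criteria of Hilbert--Mumford, Kempf--Ness and Matsushima. Each result is stated where it is needed, and no result of \cite{barajas} is used.

The paper is organized as follows. Section \ref{section-bundles} contains the definitions and compares semistability with that of the underlying bundle. Section \ref{section-parameter} identifies the parameter space $R^\Gamma$. In Section \ref{section-moduli} we show that its quotient is projective and locate the polystable and stable objects.

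The construction in \cite{barajas} encodes the objects, for semisimple $G$, as decorated vector bundles with two auxiliary stability parameters. It maps these to a Gieseker space, compares weights, and proves that the map is proper on semistable loci. Tori are treated separately, and reductive groups are reached through a finite covering. Here all reductive groups are treated at once, with no linearization and no valuative criterion.

The closest general result is due to Bu \cite[Theorem 3.1]{bu}. It says that if a stack with affine diagonal has a separated good moduli space in characteristic zero, then its fixed locus under a finite group has a good moduli space, finite over the first. Together with Proposition \ref{prop-semistable} this would also give a projective moduli space, though not the description of its points in terms of stability. Bu's proof checks a valuative criterion for a mapping stack, by adapting a semistable reduction argument of Alper--Halpern-Leistner--Heinloth \cite{AHLH}. The free orbit lets us replace all of this by the fixed locus in a variety and the linear argument of Lemma \ref{lemma-luna}. For bundles with non-connected structure group, which correspond to free actions of $\Gamma$, projective good moduli spaces were obtained by Olsson--Reppen--Tajakka \cite{ORT}, also using \cite{AHLH}.

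Two of our tools have a long history. Removing automorphisms by a framing is the device behind Simpson's representation spaces \cite{simpson}. Looking for equivariant bundles among the fixed points of a parameter scheme goes back to Seshadri, and it underlies the constructions of Balaji--Biswas--Nagaraj \cite{BBN} and Balaji--Seshadri \cite{BS} for semisimple $G$ and trivial $\theta$ and $c$.

\section{Twisted equivariant \texorpdfstring{$G$}{G}-bundles and their stability}\label{section-bundles}

Let $\Gamma$ act on $X$ on the right, and let the 2-cocycle $c$ be normalized by $c(\gamma,1)=c(1,\gamma)=1$. The group $\hat G$ is the set $G\times\Gamma$ with product
\[
(g,\gamma)(g',\gamma')=(g\,\theta_\gamma(g')\,c(\gamma,\gamma'),\gamma\gamma').
\]
It acts on $X$ through its quotient $\Gamma$.

\begin{definition}
A \textbf{$(\theta,c)$-twisted $\Gamma$-equivariant $G$-bundle} $(Q,\bullet)$ is a holomorphic $G$-bundle $Q\to X$ with holomorphic maps $q\mapsto q\bullet\gamma$ covering the elements $\gamma\in\Gamma$, such that
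\[
q\bullet1=q,\qquad (qg)\bullet\gamma=(q\bullet\gamma)\theta_\gamma^{-1}(g),\qquad (q\bullet\gamma)\bullet\gamma'=(qc(\gamma,\gamma'))\bullet(\gamma\gamma').
\]
Isomorphisms are required to commute with these maps.
\end{definition}

As in \cite{BGGM}, the axioms say exactly that $q\cdot(g,\gamma):=(qg)\bullet\gamma$ is a right action of $\hat G$ extending that of $G$. By GAGA all these data are algebraic, and we work with schemes of finite type over $\C$. A family over a scheme $S$ is defined in the same way on $X\times S$. Varieties are allowed to be disconnected or empty.

Since $c$ is central, $[q,\xi]\mapsto[q\bullet\gamma,\theta_\gamma^{-1}\xi]$ is a linear action of $\Gamma$ on the adjoint bundle $\ad Q=Q(\lie g)$. This vector bundle has degree $0$.

\subsection{The stability conditions}

Every element of $\Gamma$ has a lift to $\hat G$ whose conjugation action preserves a given pinning of $G$. Using these lifts in place of the elements $(1,\gamma)$ changes $(\theta,c)$, but it changes neither $\hat G$ nor the objects to be classified. We therefore assume that \emph{$\theta$ preserves a maximal compact subgroup $K$ and a Borel subgroup $B$}. It then preserves the maximal torus $T$ which complexifies $K\cap B$. Fix a symmetric bilinear pairing on $\lie g$ which is invariant under $G$ and $\Gamma$ and positive definite on $i\lie k$. Let $\lie z_{\lie k}$ be the centre of $\lie k$, and fix $\zeta\in i\lie z_{\lie k}^\Gamma$.

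For $s\in i\lie k$, let $\lie p_s$, $\lie l_s$ and $\lie u_s$ be the sums of the eigenspaces of $\ad s$ with eigenvalues $\le0$, $=0$ and $<0$ respectively. They are the Lie algebras of a parabolic subgroup $P_s$, a Levi subgroup $L_s$, and the unipotent radical of $P_s$. The form $\pair s\cdot$ on $\lie p_s$ is a real combination $\sum x_j\,d\chi_j$ of differentials of characters of $P_s$. If $\tau$ is a reduction of $Q$ to $P_s$, with $P_s$-bundle $Q_\tau\subset Q$, set
\[
\deg Q(\tau,s):=\sum x_j\deg Q_\tau(\chi_j).
\]
By Chern--Weil theory this is the curvature integral used in \cite[Section 2.1]{barajas}. We call $(s,\tau)$ an \textbf{invariant pair} if $s\in i\lie k^\Gamma$ and $Q_\tau\bullet\gamma=Q_\tau$ for all $\gamma$.

\begin{definition}\label{def-stability}
A twisted equivariant $G$-bundle is \textbf{$\zeta$-semistable} if
\begin{equation}\label{eq-ss}
\deg Q(\tau,s)\ge\pair\zeta s
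\end{equation}
for all invariant pairs. It is \textbf{$\zeta$-stable} if, in addition, equality holds only for central $s$. It is \textbf{$\zeta$-polystable} if it is $\zeta$-semistable and, for each invariant pair giving equality, $Q_\tau$ has a $\Gamma$-invariant reduction to $L_s$.
\end{definition}

\begin{remark}
This is \cite[Definition 2.3]{barajas}, with its conventions made explicit. The invariant Weyl chamber, the invariance of the pairing and the restriction of strict inequality to proper parabolic subgroups are all used in the proof of \cite[Lemma 4.14]{barajas}. The normalization of $\theta$ is needed: otherwise $\lie k^\Gamma$ can vanish for $G=\mathrm{SL}(2,\C)$, and the conditions become empty.
\end{remark}

\subsection{Comparison with the underlying \texorpdfstring{$G$}{G}-bundle}

The \textbf{type} of a $G$-bundle $Q$ is the element $\zeta_Q\in i\lie z_{\lie k}$ such that $d\chi(\zeta_Q)=\deg Q(\chi)$ for all characters $\chi$ of $G$. Following Ramanathan, $Q$ is \textbf{semistable} if $\deg Q_P(\chi)\le0$ for every reduction $Q_P$ to a parabolic subgroup $P$ and every dominant character $\chi$ of $P$ trivial on $Z$. A reduction $Q_P$ is \textbf{admissible} if $\deg Q_P(\chi)=0$ for all characters of $P$ trivial on $Z$. We write $\ad Q_P=Q_P(\lie p)\subset\ad Q$.

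\begin{theorem}[{Atiyah--Bott \cite[Section 10]{AB}}]\label{th-AB}
A $G$-bundle $Q$ is semistable if and only if the vector bundle $\ad Q$ is. For any $Q$, the term of the Harder--Narasimhan filtration of $\ad Q$ which collects the slopes $\ge0$ equals $\ad Q_P$ for a parabolic reduction $Q_P$.
\end{theorem}

The next two lemmas translate between the pairs $(s,\tau)$ and subbundles of $\ad Q$.

\begin{lemma}\label{lemma-admissible}
If $Q$ is a semistable $G$-bundle of type $\zeta$, then \eqref{eq-ss} holds for all $s\in i\lie k$ and all reductions $\tau$ to $P_s$, with equality if and only if $Q_\tau$ is admissible.
\end{lemma}
\begin{proof}
Choose a Borel subgroup of $P_s$ and a maximal torus in it whose Lie algebra contains $s$. Let $\alpha_j$ be the simple roots which are not roots of $L_s$, so that $\alpha_j(s)<0$. Suitable positive multiples $\chi_j$ of the corresponding fundamental weights are dominant characters of $P_s$, and they form a rational basis of the characters trivial on $Z$. Pairing with the simple coroots gives $\pair s\cdot=\pair{s_0}\cdot-\sum a_j\,d\chi_j$, where $s_0$ is the central component of $s$ and all $a_j>0$. Hence
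\[
\deg Q(\tau,s)-\pair\zeta s=-\sum a_j\deg Q_\tau(\chi_j),
\]
and every $\deg Q_\tau(\chi_j)$ is $\le0$.
\end{proof}

\begin{lemma}\label{lemma-invariant}
Let $(Q,\bullet)$ be a twisted equivariant $G$-bundle, and let $Q_P$ be a parabolic reduction such that $\ad Q_P$ is $\Gamma$-invariant. Then there is an invariant pair $(s,\tau)$ such that $Q_\tau=Q_Pg$ for some $g\in G$ and
\[
\deg Q(\tau,s)-\pair\zeta s=-\deg\ad Q_P .
\]
\end{lemma}
\begin{proof}
Replacing $Q_P$ by a translate $Q_Pg$ does not change $\ad Q_P$, so we may assume that $P\supset B$. Let $q\in Q_P$ lie over $y\in X$. By invariance, the fibre of $\ad Q_P$ at $y\gamma$ is $[q\bullet\gamma,\theta_\gamma^{-1}\lie p]$. Thus $\theta_\gamma^{-1}(P)$ is conjugate to $P$. Both contain $B$, so they are equal. Since $P$ is the normalizer of $\lie p$, it follows that $q\bullet\gamma\in Q_P$.

Define $s\in\lie t$ by $\pair s\xi=-\tr(\ad\xi|_{\lie p})$ for $\xi\in\lie t$. Then $s$ lies in $i\lie k^\Gamma$ and is orthogonal to the centre, so $\pair\zeta s=0$. The sum of the roots of $\lie p$ vanishes on the simple coroots of the Levi factor and is positive on the other simple coroots, so $P_s=P$. Finally $\deg Q(\tau,s)=-\deg\ad Q_P$ by the choice of $s$.
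\end{proof}

The following comparison is known, see \cite[Proposition 4.1]{GB}. We include a proof.

\begin{proposition}\label{prop-semistable}
A twisted equivariant $G$-bundle $(Q,\bullet)$ is $\zeta$-semistable if and only if $Q$ is semistable of type $\zeta$.
\end{proposition}
\begin{proof}
Lemma \ref{lemma-admissible} gives one direction. Suppose that $(Q,\bullet)$ is $\zeta$-semistable. The subbundle $\ad Q_P$ of Theorem \ref{th-AB} is $\Gamma$-invariant, because the Harder--Narasimhan filtration is unique. If $Q$ were not semistable this subbundle would have positive degree, and Lemma \ref{lemma-invariant} would contradict \eqref{eq-ss}.

For each character $\chi$ of $G$, the map $\bullet\,\gamma$ identifies $Q(\chi)$ with $\gamma^*Q(\chi\circ\theta_\gamma)$. Hence $\zeta_Q$ is fixed by $\Gamma$. For the central element $s=\zeta-\zeta_Q$, inequality \eqref{eq-ss} reads $\pair{\zeta_Q}s\ge\pair\zeta s$, that is, $\pair ss\le0$. So $\zeta_Q=\zeta$.
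\end{proof}

\section{The parameter space as a fixed locus}\label{section-parameter}

\subsection{Framed \texorpdfstring{$G$}{G}-bundles}

Our starting point is the classical moduli space of $G$-bundles.

\begin{theorem}[Ramanathan \cite{ramanathan}]\label{th-ramanathan}
The stack $\Bb$ of semistable $G$-bundles of type $\zeta$ over $X$ is smooth and of finite type, and it has a projective good moduli space $M$.
\end{theorem}

Here \emph{good} means that pushforward along $\Bb\to M$ is exact on quasi-coherent sheaves and sends $\oo_\Bb$ to $\oo_M$ \cite{alper}. The theorem is usually stated for one topological class in $\pi_1(G)$, and only finitely many classes have type $\zeta$. See also \cite{GLSS}, and \cite[Section 8]{AHLH} and \cite[Lemma 3.14]{ORT} for the formulation with stacks.

Since $\Gamma$ acts faithfully, some point $x\in X$ has trivial stabilizer. Let $D=x\Gamma$. The map
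\[
\hat G\to D;\quad a\mapsto xa
\]
is a $G$-bundle over the finite set $D$, with $G$ acting by right multiplication. Let $H\cong G^{|\Gamma|}$ be its automorphism group.

\begin{definition}
A \textbf{framing} of a $G$-bundle $Q$ over $X\times S$ is an isomorphism of $G$-bundles $\phi:\hat G\times S\to Q|_{D\times S}$. The group $H$ acts on framings by $h\cdot\phi=\phi\circ h^{-1}$.
\end{definition}

\begin{proposition}\label{prop-R}
Families of framed semistable $G$-bundles of type $\zeta$ have no non-trivial automorphisms, and they have a fine moduli space $R$, which is a smooth quasi-projective variety. Moreover $[R/H]=\Bb$, and $\pi:R\to M$ is a good quotient by $H$: it is affine and $(\pi_*\oo_R)^H=\oo_M$.
\end{proposition}
\begin{proof}
Let $R$ be the stack of framed bundles. It is an $H$-torsor over $\Bb$, hence smooth and of finite type. Let $f$ be an automorphism of a point $(Q,\phi)\in R(\C)$. The endomorphism $\Ad f-\id$ of $\ad Q$ vanishes at $x$, so it defines a map $\ad Q\to(\ad Q)(-x)$. Both bundles are semistable and the second has smaller slope, so this map is zero. Thus $f$ is multiplication by a morphism $X\to Z$, which is constant and equals $1$ at $x$.

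Group schemes over $\C$ are reduced, so all stabilizers of $R$ are trivial and $R$ is an algebraic space. Since $R\to\Bb$ is affine and $\Bb\to M$ is good, $\pi_*$ is exact and $(\pi_*\oo_R)^H=\oo_M$. By Serre's criterion \cite[Proposition 3.3]{alper}, exactness of $\pi_*$ means that $\pi$ is affine. In particular $R$ is a quasi-projective scheme.
\end{proof}

\subsection{The action of \texorpdfstring{$\Gamma$}{Gamma} and its fixed points}

Let $a\in\hat G$. An \textbf{$a$-isomorphism} between $G$-bundles is an isomorphism $f$ of total spaces which covers the action of $a$ on the base and satisfies
\[
f(qg)=f(q)\,(a^{-1}ga)\qquad\text{for all }g\in G.
\]
An $a$-isomorphism followed by a $b$-isomorphism is an $ab$-isomorphism. Right multiplication $\rho_a$ by $a$ is an $a$-isomorphism of the bundle $\hat G\to D$. Every $G$-bundle $Q$ over $X\times S$ admits an $a$-isomorphism $f:Q\to Q^a$, unique up to a unique isomorphism of $Q^a$. To construct it, keep the total space, compose the projection with $a$, and let $g$ act as $aga^{-1}$ did. This operation preserves semistability, and it preserves the type $\zeta$ because $\zeta$ is fixed by $\Gamma$. Therefore
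\[
(Q,\phi)\cdot a:=(Q^a,\,f\circ\phi\circ\rho_a^{-1}),\qquad h^a:=\rho_a\circ h\circ\rho_a^{-1}
\]
define right actions of the abstract group $\hat G$ on the variety $R$ and on the group $H$. They satisfy $(h\cdot r)\cdot a=h^a\cdot(r\cdot a)$.

If $a\in G$, we may take $Q^a=Q$ and $f(q)=qa$, so $a$ acts trivially on $R$. It also acts trivially on $H$. We obtain actions of $\Gamma$, which combine to an action of $H\rtimes\Gamma$ on $R$. An element of $H$ commutes with every $\rho_a$ exactly when it is left multiplication by an element of $G$. Hence
\[
H^\Gamma=G .
\]
The fixed point scheme $R^\Gamma$ is closed in $R$. It is smooth, as is the fixed locus of any finite group on a smooth complex variety.

\begin{proposition}\label{prop-fixed}
The variety $R^\Gamma$ is a fine moduli space for triples $(Q,\bullet,q)$, where $(Q,\bullet)$ is a $\zeta$-semistable twisted equivariant $G$-bundle and $q\in Q_x$. An element $g\in G$ acts by replacing $q$ with $qg^{-1}$. Consequently $[R^\Gamma/G]$ is the stack of $\zeta$-semistable twisted equivariant $G$-bundles.
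\end{proposition}
\begin{proof}
A family $(Q,\phi)\in R(S)$ is fixed if and only if for each $a\in\hat G$ there is an $a$-isomorphism $f_a:Q\to Q$ with
\[
f_a\circ\phi=\phi\circ\rho_a .
\]
Framed families have no automorphisms, so $f_a$ is unique. Uniqueness forces $f_b\circ f_a=f_{ab}$, and it forces $f_g$ to be the given action of $g$ when $g\in G$. Thus the maps $f_a$ form a twisted equivariant structure, the only one for which $\phi$ is $\hat G$-equivariant.

Conversely, given a twisted equivariant family, its $\hat G$-equivariant framings are the maps $a\mapsto q\cdot a$ with $q$ a section of $Q|_{\{x\}\times S}$. The two semistability conditions agree by Proposition \ref{prop-semistable}. The last assertion holds because the choices of $q$ form a $G$-torsor over $S$.
\end{proof}

\section{The moduli space}\label{section-moduli}

\subsection{The quotient is projective}

The following lemma is a special case of results of Luna \cite{luna}. Its proof combines three standard arguments, due to Kempf--Ness, Richardson and Hilbert.

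\begin{lemma}\label{lemma-luna}
Let $H\rtimes\Gamma$ act on an affine variety $Y$, and recall that $G=H^\Gamma$.
\begin{enumerate}
\item For $v\in Y^\Gamma$, the orbit $Gv$ is closed if and only if $Hv$ is closed.
\item $\C[Y^\Gamma]^G$ is a finite module over $\C[Y]^H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $Y$ as a closed invariant subvariety of a representation $V$. Since $G$ is reductive, $\C[V^\Gamma]^G\to\C[Y^\Gamma]^G$ is onto, so it suffices to treat $Y=V$. Choose a Hermitian product on $V$ which is invariant under a maximal compact subgroup of $H\rtimes\Gamma$ containing $\Gamma$. The Kempf--Ness criterion \cite{KN} says that $Hv$ is closed if the linear form $\ell_v(\xi)=(\xi v,v)$ vanishes on $\lie h$.

(1) Suppose that $Gv$ is closed. We may assume that $v$ has minimal norm in this orbit, so that $\ell_v$ vanishes on $\lie g=\lie h^\Gamma$. The form $\ell_v$ is $\Gamma$-invariant because $v$ is fixed. Averaging $\xi$ over $\Gamma$ shows that $\ell_v=0$, and so $Hv$ is closed.

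Suppose that $Hv$ is closed, and let $F=Hv\cap V^\Gamma$. For each $w\in F$ we have
\[
T_wF\subset(\lie hw)^\Gamma=\lie h^\Gamma w=T_w(Gw).
\]
Hence every $G$-orbit in $F$ is open in $F$, and therefore every such orbit is closed.

(2) Consider the graded rings $A=\C[V]^H$ and $A'=\C[V^\Gamma]^G$, and the ideal $A_+\subset A$ of elements vanishing at $0$. Let $v\in V^\Gamma$ be a zero of $A_+$, and let $Gw$ be the closed orbit in $\overline{Gv}$. By (1), $Hw$ is closed, and $A_+$ vanishes on it. Invariants separate closed orbits, so $w=0$. Thus the only zero of $A_+A'$ in $\Spec A'$ is the image of the origin, and $A'/A_+A'$ has finite dimension. By the graded Nakayama lemma, $A'$ is finite over $A$.
\end{proof}

The morphism $R^\Gamma\to M$ is affine and $G$-invariant. Hence there is a good quotient
\[
p:R^\Gamma\longrightarrow\Mm:=\Spec_M\big((\pi_*\oo_{R^\Gamma})^G\big).
\]

\begin{proposition}\label{prop-projective}
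The scheme $\Mm$ is a normal projective variety, finite over $M$. For $r\in R^\Gamma$, the orbit $Gr$ is closed in $R^\Gamma$ if and only if $Hr$ is closed in $R$.
\end{proposition}
\begin{proof}
The action of $\Gamma$ descends to the categorical quotient $M$. Since $M$ is projective, it is covered by $\Gamma$-invariant affine open sets $U$. Apply Lemma \ref{lemma-luna} to each $Y=\pi^{-1}(U)$. Part (2) shows that $\Mm\to M$ is finite, so $\Mm$ is projective. Part (1) gives the statement on orbits, because orbit closures lie in fibres of $\pi$. Finally, a good quotient of a smooth variety is normal.
\end{proof}

\subsection{Closed orbits vs polystability}

We recall the Rees construction. A 1-parameter subgroup $\nu$ of $G$ determines the parabolic subgroup $P$ of those $g$ for which $\lim_{t\to0}\nu(t)g\nu(t)^{-1}$ exists. The centralizer $L$ of $\nu$ is a Levi subgroup of $P$. Let $Q_P$ be a reduction of a $G$-bundle $Q$, with transition functions $g_{ij}$. The functions $\nu(t)g_{ij}\nu(t)^{-1}$ define a $G$-bundle $\mathcal Q$ over $X\times\Aone$, called the \textbf{Rees family}. It is $\C^*$-equivariant, with action $u\cdot(y,t,g)=(y,ut,\nu(u)g)$ in each chart. These formulas show the following.
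\begin{enumerate}
\item[(a)] The fibres over $t\ne0$ are isomorphic to $Q$. The fibre $Q_0$ over $0$ is the extension of $Q_P$ along $P\to L\to G$. In particular, $Q_0\cong Q$ if $Q_P$ reduces to a Levi subgroup.
\item[(b)] Identify $Q$ with the fibre over $1$. Then $\ad Q_P$ consists of the vectors $v\in\ad Q$ for which $\lim_{u\to0}u\cdot v$ exists in $\ad\mathcal Q$. It has the same degree as the direct summand of $\ad Q_0$ on which $\C^*$ acts with weights $\ge0$.
\end{enumerate}
Conversely, every $\C^*$-equivariant $G$-bundle over $X\times\Aone$ whose fibres over $0$ and $1$ are not isomorphic is a Rees family \cite[Lemma 1.13]{heinloth}.

\begin{proposition}\label{prop-polystable}
Let $r=(Q,\bullet,q)\in R^\Gamma$. Then $(Q,\bullet)$ is $\zeta$-polystable if and only if $Gr$ is closed.
\end{proposition}
\begin{proof}
Suppose that $(Q,\bullet)$ is $\zeta$-polystable. Apply the Hilbert--Mumford criterion \cite[Theorem 1.4]{kempf} in the affine fibre of $p$ through $r$. It gives a 1-parameter subgroup $\lambda$ of $G$ such that $r_0=\lim_{t\to0}\lambda(t)r$ exists and has closed $G$-orbit. Let $Q_0$ be the $G$-bundle underlying $r_0$. It suffices to show that $Q_0\cong Q$, for then $Hr=Hr_0$, and Proposition \ref{prop-projective} shows that this orbit, and hence $Gr$, is closed.

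The map $t\mapsto\lambda(t)r$ extends to $\Aone$ and defines a family of twisted equivariant bundles, with a $\C^*$-action commuting with that of $\hat G$. If $Q_0\not\cong Q$, the underlying family is the Rees family of a reduction $Q_P$. By (b), $\ad Q_P$ is $\Gamma$-invariant. It has degree $0$, as does every direct summand of the semistable bundle $\ad Q_0$. By Lemma \ref{lemma-invariant}, a translate of $Q_P$ comes from an invariant pair giving equality in \eqref{eq-ss}. By polystability $Q_P$ reduces to a Levi subgroup, so $Q_0\cong Q$ by (a), a contradiction.

Now suppose that $Gr$ is closed. By Proposition \ref{prop-projective}, $Q$ is a closed point of $\Bb=[R/H]$. Let $(s,\tau)$ be an invariant pair giving equality in \eqref{eq-ss}. Form the Rees family of $Q_\tau$, for some $\nu$ with $P=P_s$ and $L=L_s$. The eigenvalues $\mu$ of $\ad s$ define an increasing filtration of $\lie g$ by $P_s$-submodules, and hence a filtration $E_{\le\mu}$ of $E=\ad Q$ with
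\[
\bigoplus_\mu\gr_\mu E=\ad Q_0 .
\]
By Lemma \ref{lemma-admissible} the reduction is admissible, so all the bundles $E_{\le\mu}$ have degree $0$. As $E$ is semistable of degree $0$, so is each $\gr_\mu E$. Thus $Q_0$ is semistable, and the family defines a morphism $\Aone\to\Bb$. Since $Q$ is a closed point, $Q_0\cong Q$.

It follows that $h^0(E)=\sum_\mu h^0(\gr_\mu E)$, which forces every map $H^0(E_{\le\mu})\to H^0(\gr_\mu E)$ to be onto. Take $\mu=0$. The class of $s$ in $\lie p_s/\lie u_s$ is fixed by $P_s$, so it defines a section of $\gr_0E$. Its lifts to $E_{\le0}$ are the sections of the affine bundle $Q_\tau(s+\lie u_s)$. They form a non-empty affine space preserved by $\Gamma$, and averaging gives an invariant one. Finally, $s+\lie u_s$ is the adjoint $P_s$-orbit of $s$, with stabilizer $L_s$. Hence $qL_s\mapsto[q,s]$ is a $\Gamma$-equivariant isomorphism
\begin{equation}\label{eq-levi}
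Q_\tau/L_s\cong Q_\tau(s+\lie u_s),
\end{equation}
and the invariant section is an invariant reduction of $Q_\tau$ to $L_s$.
\end{proof}

\subsection{Stabilizers vs stability}

By Proposition \ref{prop-fixed}, the stabilizer $G_r$ of $r=(Q,\bullet,q)$ is the automorphism group of $(Q,\bullet)$. Its Lie algebra is $H^0(X,\ad Q)^\Gamma$. The automorphisms acting trivially on $\ad Q$ form the subgroup $Z^\Gamma$ of $\theta$-fixed central elements.

\begin{proposition}\label{prop-stable}
A $\zeta$-polystable object $(Q,\bullet)$ is $\zeta$-stable if and only if $\dim G_r=\dim Z^\Gamma$.
\end{proposition}
\begin{proof}
If it is not $\zeta$-stable, it has an invariant reduction to $L_s$ for some non-central $s$. By \eqref{eq-levi} this is a non-central element of $H^0(X,\ad Q)^\Gamma$, so $\dim G_r>\dim Z^\Gamma$.

Conversely, suppose that $\dim G_r>\dim Z^\Gamma$. The orbit $Gr$ is closed in a fibre of $p$, hence affine, so $G_r$ is reductive by Matsushima's criterion \cite{matsushima}. Its identity component is therefore generated by 1-parameter subgroups, and one of them acts non-trivially on $\ad Q$. As $X$ is connected, this copy of $\C^*$ acts on all fibres of $Q$ through conjugates of a single non-central 1-parameter subgroup $\nu$ of $G$. This reduces $Q$ to the centralizer of $\nu$, and hence to the proper parabolic subgroup $P$ defined by $\nu$. The bundle $\ad Q_P$ is the direct summand of $\ad Q$ with weights $\ge0$, so it is $\Gamma$-invariant and has degree $0$. Lemma \ref{lemma-invariant} gives equality in \eqref{eq-ss} for a non-central $s$.
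\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}\label{th-main}
Let $G$ be any connected reductive complex Lie group and let $\zeta\in i\lie z_{\lie k}^\Gamma$. The normal projective variety $\Mm(X,G,\Gamma,\theta,c):=\Mm$ is a coarse moduli space for $\zeta$-polystable $(\theta,c)$-twisted $\Gamma$-equivariant $G$-bundles over $X$. That is, it corepresents the functor of isomorphism classes of $\zeta$-semistable families, and its points correspond bijectively to the isomorphism classes of $\zeta$-polystable objects. The $\zeta$-stable classes form an open subvariety.
\end{theorem}
\begin{proof}
The variety $\Mm$ is normal and projective by Proposition \ref{prop-projective}. By Proposition \ref{prop-fixed}, natural transformations from the moduli functor to a scheme $N$ are the same as $G$-invariant morphisms $R^\Gamma\to N$. These factor uniquely through the good quotient $p$, so $\Mm$ corepresents the functor.

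The $G$-orbits in $R^\Gamma$ are the isomorphism classes of $\zeta$-semistable objects, and each fibre of $p$ contains exactly one closed orbit. By Proposition \ref{prop-polystable}, the points of $\Mm$ are therefore the $\zeta$-polystable classes.

The set $F=\{r\in R^\Gamma:\dim G_r>\dim Z^\Gamma\}$ is closed and $G$-invariant. Hence $p(F)$ is closed, and a fibre of $p$ meets $F$ if and only if its closed orbit lies in $F$. Stable objects are polystable, because $P_s=L_s$ for central $s$. By Proposition \ref{prop-stable}, the open subvariety $\Mm\setminus p(F)$ consists exactly of the $\zeta$-stable classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alper} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem{AHLH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

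\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BBN} V. Balaji, I. Biswas and D. S. Nagaraj, \emph{Principal bundles over projective manifolds with parabolic structure over a divisor}, Tohoku Math. J. \textbf{53} (2001), 337--367.

\bibitem{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015), 1--49.

\bibitem{barajas} G. Barajas, \emph{Moduli spaces of twisted equivariant $G$-bundles over a curve}, arXiv:2505.23488.

\bibitem{BGGM} G. Barajas, O. Garc\'ia-Prada, P. B. Gothen and I. Mundet i Riera, \emph{Non-connected Lie groups, twisted equivariant bundles and coverings}, Geom. Dedicata \textbf{217} (2023).

\bibitem{bu} C. Bu, \emph{Proper moduli spaces of orthosymplectic complexes}, arXiv:2512.24275.

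\bibitem{GB} O. Garc\'ia-Prada and S. Basu, \emph{Finite group actions on Higgs bundle moduli spaces and twisted equivariant structures}, preprint, 2020.

\bibitem{GLSS} T. L. G\'omez, A. Langer, A. H. W. Schmitt and I. Sols, \emph{Moduli spaces for principal bundles in arbitrary characteristic}, Adv. Math. \textbf{219} (2008), 1177--1245.

\bibitem{heinloth} J. Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Article 11.

\bibitem{kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{luna} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

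\bibitem{matsushima} Y. Matsushima, \emph{Espaces homog\`enes de Stein des groupes de Lie complexes}, Nagoya Math. J. \textbf{16} (1960), 205--218.

\bibitem{ORT} L. Olsson, S. Reppen and T. Tajakka, \emph{Moduli of $\mathcal G$-bundles under nonconnected group schemes and nondensity of essentially finite bundles}, arXiv:2311.05326.

\bibitem{ramanathan} A. Ramanathan, \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996), 301--328 and 421--449.

\bibitem{simpson} C. T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
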